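\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A linear proof of a theorem of Tosatti-Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the canonical bundle of a compact K\"ahler manifold is nef when the holomorphic sectional curvature is nonpositive, and ample when it is negative. The proof uses no Monge-Amp\`ere equation, no flow and no rational curves. Its only analytic tool is H\"ormander's $L^2$ estimate on a ball in $\mathbb{C}^n$.
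\end{abstract}
\maketitle

\section{Introduction}
Holomorphic sectional curvature controls the holomorphic discs in a K\"ahler manifold, while Ricci curvature controls its canonical bundle. At a point, a sign on the first does not force a sign on the second. On a compact manifold the two are nevertheless linked, as Wu-Yau \cite{WY} and Tosatti-Yang \cite{TY} showed. The purpose of this note is to derive this link from linear analysis in coordinate balls.

Recall that $K_X$ is called nef if $c_1(K_X)$ is a limit of K\"ahler classes. We give a new proof of the main result of \cite{TY}:

\begin{theorem}\label{main}
If a compact complex manifold $X$ carries a K\"ahler metric $\omega$ whose holomorphic sectional curvature is nonpositive, then $K_X$ is nef.
\end{theorem}

The same estimate gives the conjecture of Yau that was proved in \cite{WY} for projective manifolds and in \cite{TY} in general:

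\begin{corollary}\label{cor}
If the holomorphic sectional curvature of $\omega$ is negative, then $K_X$ is ample, and so $X$ is projective.
\end{corollary}

The earlier proofs of Theorem \ref{main} that we know of are of two kinds. Those of the first kind solve a nonlinear equation, and estimate its solution with Yau's Schwarz Lemma \cite{YaS} and Royden's lemma \cite{Ro}. Tosatti-Yang \cite{TY} and Wu-Yau \cite{WY2} use Monge-Amp\`ere equations of Aubin-Yau type \cite{A,Ya} and finish with higher order estimates. Nomura \cite{No} uses the maximal existence theorem for the K\"ahler-Ricci flow \cite{TZ} and finishes with the Demailly-P\u{a}un theorem \cite{DP}. Those of the second kind produce a rational curve when $K_X$ is not nef. This is due to Mori \cite{Mo} in the projective case. In the K\"ahler case it follows from Ou \cite{Ou} and Cao-H\"oring \cite{CH} (see Tang \cite{Ta}), or from the recent variational theory of holomorphic discs of Li-Sun-Wang-Zhou \cite{LSWZ} (see also \cite{OAI}).

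We use none of these results. Given a large K\"ahler metric $\gamma$, we glue the Bergman metrics of its local potentials into a K\"ahler metric $\gamma'$ in the class $[\gamma]+2\pi c_1(K_X)$. H\"ormander's estimate shows that $\gamma'$ is almost as large as $\gamma$, so the step can be repeated many times, and this forces $K_X$ to be nef. Curvature enters only once, as the sign of the quartic term in the K\"ahler potential of $\omega$.

\begin{remark}
The last stage of the proofs in \cite{TY,No} can be shortened. For instance, \cite{TY} finds a metric $\omega_t\geq\frac{t}{n}\omega$ in every K\"ahler class $t[\omega]+2\pi c_1(K_X)$ with $t>0$, and this already excludes a positive nef threshold. Such proofs occupy few lines once their inputs are quoted, but they rest on a fully nonlinear existence theorem, with its a priori estimates and regularity theory. The simplification here is that this theorem disappears, together with the Schwarz Lemma calculation and Royden's lemma.
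\end{remark}

\begin{remark}
Several ideas are borrowed. Iterating Bergman kernels of adjoint bundles is due to Tsuji \cite{Ts}, and Berman \cite{Be} showed that such iterations discretize the K\"ahler-Ricci flow. Gluing local Bergman kernels comes from Demailly's regularization theorem \cite{De2}; the localization argument we use is standard, and the gluing is Richberg's \cite{Ri}. The quantity $\tr{\gamma}{\omega}$ that we follow is the one estimated in \cite{WY,TY}. Pairing \eqref{cr} with \eqref{bl} below is a complex analogue of the way Chewi-Pooladian \cite{CP} pair the Cram\'er-Rao and Brascamp-Lieb inequalities to prove Caffarelli's contraction theorem. A different Schwarz lemma for Bergman metrics is proved in \cite{SYY}. To our knowledge, Lemma \ref{key} and its use for Theorem \ref{main} are new.
\end{remark}

\section{Proof of the main theorem}

Let $n=\dim X$, and suppose that the curvature of $\omega$ satisfies $R(\xi,\ov{\xi},\xi,\ov{\xi})\leq-\kappa|\xi|^4$ with $\kappa\geq 0$. For Theorem \ref{main} we take $\kappa=0$. We write $|\partial f|^2_\gamma=|\dbar\,\ov{f}|^2_\gamma=\tr{\gamma}{(\sqrt{-1}\partial f\wedge\ov{\partial f})}$, and recall that $-\Ric(\omega)$ represents $2\pi c_1(K_X)$.

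We need the following standard form of H\"ormander's estimate \cite{Ho}, \cite[\S\S4--5]{De1}. \emph{Let $U\subset\mathbb{C}^n$ be a ball, let $\vp$ be smooth near $\ov{U}$ with $\gamma=\ddbar\vp>0$, and let $\psi\not\equiv-\infty$ be plurisubharmonic on $U$. For every smooth $\dbar$-closed $(0,1)$-form $v$ on $U$ there is a smooth function $u$ with $\dbar u=v$ and}
\begin{equation}\label{horm}
\int_U|u|^2e^{-\vp-\psi}d\lambda\leq\int_U|v|^2_\gamma\, e^{-\vp-\psi}d\lambda,
\end{equation}
\emph{provided the right side is finite.} Here $d\lambda$ is Lebesgue measure.

Fix finitely many coordinate balls $U_\alpha=\{|z_\alpha|<3\}$, each relatively compact in a larger coordinate ball, such that the sets $\{|z_\alpha|<1\}$ cover $X$. Put $V_\alpha=\{|z_\alpha|<2\}$. Constants $C$ depend only on $\omega$ and this cover.

Let $\gamma$ be a K\"ahler metric on $X$ with
\begin{equation}\label{hyp}
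\tr{\gamma}{\omega}\leq \frac{1}{a}
\end{equation}
for a constant $a\geq 1$. In particular $\gamma\geq a\omega$. Write $\gamma=\ddbar\vp_\alpha$ near $\ov{U}_\alpha$, let $\|F\|_\alpha^2=\int_{U_\alpha}|F|^2e^{-\vp_\alpha}d\lambda_\alpha$, and define the Bergman kernel and metric of $U_\alpha$ by
$$K_\alpha(x)=\sup\{|F(x)|^2 : F\in\mathcal{O}(U_\alpha),\ \|F\|_\alpha\leq 1\},\qquad \eta_\alpha=\ddbar\log K_\alpha.$$
The function $K_\alpha$ is smooth and positive. The following lemma takes the place of the Schwarz Lemma.

\begin{lemma}\label{key}
At every $x\in\ov{V}_\alpha$ we have $\eta_\alpha>0$, and $\tau=\tr{\eta_\alpha}{\omega}(x)$ satisfies
$$\tau+\frac{\kappa}{2}\tau^2\leq\frac{1}{a}\left(1+Ca^{-3/2}\right).$$
\end{lemma}

\begin{proof}
We drop the index $\alpha$. Let $k\in\mathcal{O}(U)$ be extremal at $x$, so that $\|k\|=1$ and $|k(x)|^2=K(x)$. Then $k$ is orthogonal to every $L^2$ holomorphic function that vanishes at $x$, and $d\mu=|k|^2e^{-\vp}d\lambda$ is a probability measure on $U$. For a nonzero holomorphic polynomial $f$ with $f(x)=0$, and a function $h$ smooth on $\ov{U}$, we have $\eta(x)>0$ and
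\begin{gather}
|\partial f|^2_\eta(x)\leq\int|f|^2d\mu,\label{cr}\\
2\,\mathrm{Re}\int f\ov{h}\,d\mu\leq\int|f|^2d\mu+\int|\partial h|^2_\gamma\, d\mu.\label{bl}
\end{gather}
Indeed, $k$ and $fk/\|fk\|$ are orthonormal, so $K\geq|k|^2(1+|f|^2/\|fk\|^2)$, with equality at $x$. Hence $\eta\geq\sqrt{-1}\partial f\wedge\ov{\partial f}/\|fk\|^2$ at $x$, which gives $\eta(x)>0$ and \eqref{cr}. Next, use \eqref{horm} with $\psi=0$ to solve $\dbar u=k\,\dbar\,\ov{h}$ with $\|u\|^2\leq\int|\partial h|^2_\gamma d\mu$. The holomorphic function $f(\ov{h}k-u)$ vanishes at $x$, so it is orthogonal to $k$. Therefore $|\int f\ov{h}\,d\mu|=|\langle fu,k\rangle|\leq\|fk\|\,\|u\|$, and \eqref{bl} follows.

With $h=f$, inequality \eqref{bl} gives $\int|f|^2d\mu\leq a^{-1}\int|\partial f|^2_\omega d\mu$. Taking $f=z^j-x^j$ and then $f=(z^j-x^j)^2$, we get $\int|z-x|^2d\mu\leq Ca^{-1}$ and $\int|z-x|^4d\mu\leq Ca^{-2}$. Thus
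\begin{equation}\label{mom}
\int|z-x|^3d\mu\leq Ca^{-3/2}.
\end{equation}

Now let $w^1,\dots,w^n$ be K\"ahler normal coordinates for $\omega$ at $x$, so that
$$\omega=\ddbar\left(|w|^2+q\right)+O(|w|^3),\qquad q=-\frac14R(w,\ov{w},w,\ov{w})\geq\frac{\kappa}{4}|w|^4.$$
We may take the $w^j$ to be cubic polynomials in $z-x$ with coefficients bounded by $C$, so they are functions on all of $U$. (If $\omega=\ddbar\rho$ and a linear change of $z$ has made $\rho_{i\ov{j}}(x)=\delta_{ij}$, take $w^j=\sum_{1\leq|I|\leq3}\partial^I\rho_{\ov{j}}(x)(z-x)^I/I!$.) Put
$$h^j=w^j+\frac12\frac{\partial q}{\partial\ov{w}^j}.$$
Since $q$ is real of bidegree $(2,2)$,
$$\sum_jw^j\ov{h^j}=|w|^2+q,\qquad \sum_j\sqrt{-1}\partial h^j\wedge\ov{\partial h^j}=\ddbar\left(|w|^2+q\right)+O(|w|^4).$$
The last form agrees with $\omega$ to second order at $x$, and its $C^3$ norm on $U$ is at most $C$. By Taylor's formula it is at most $(1+C|z-x|^3)\omega$ on all of $U$. Taking the trace with respect to $\gamma$ and using \eqref{hyp},
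$$\sum_j|\partial h^j|^2_\gamma\leq\frac1a\left(1+C|z-x|^3\right).$$
Apply \eqref{bl} to the pairs $(w^j,h^j)$, sum over $j$, and use \eqref{mom}. The result is
$$\int\left(|w|^2+2q\right)d\mu\leq\frac1a\left(1+Ca^{-3/2}\right).$$
Finally, \eqref{cr} gives $\tau=\sum_j|\partial w^j|^2_\eta(x)\leq\int|w|^2d\mu$, and hence also $\int2q\,d\mu\geq\frac\kappa2\int|w|^4d\mu\geq\frac\kappa2\tau^2$.
\end{proof}

We now turn to Theorem \ref{main}, which follows by iterating the next statement.

\begin{claim}
There is a constant $A>1$, independent of $\gamma$ and $a$, such that if \eqref{hyp} holds with $a\geq A$, then $[\gamma]+2\pi c_1(K_X)$ contains a K\"ahler metric $\gamma'$ with
$$\tr{\gamma'}{\omega}\leq\frac{1}{a-A/\sqrt{a}}.$$
\end{claim}

Grant this for the moment. Take $N\geq A^2$ and start from $\gamma=2nN\omega$, for which $a=2N$. As long as $a\geq N$, each application of the Claim lowers $a$ by at most $A/\sqrt{N}$. We can therefore apply it $m=\lfloor N^{3/2}/A\rfloor$ times. Dividing the resulting class by $m$, we find that
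$$2\pi c_1(K_X)+\frac{2nN}{m}[\omega]$$
is K\"ahler. Since $N/m\to0$ as $N\to\infty$, the bundle $K_X$ is nef.

It remains to prove the Claim, which we do by gluing the metrics $\eta_\alpha$. Define $b_\alpha$ on $U_\alpha$ by $K_\alpha e^{-\vp_\alpha}d\lambda_\alpha=e^{b_\alpha}\omega^n$, so that
\begin{equation}\label{eta}
\eta_\alpha=\gamma-\Ric(\omega)+\ddbar b_\alpha.
\end{equation}
We first show that
\begin{equation}\label{close}
|b_\alpha-b_\beta|\leq\ve:=C/\sqrt{a}\quad\textrm{on }\ov{V}_\alpha\cap\ov{V}_\beta.
\end{equation}
Given $x$ in this set, choose a $z_\beta$-ball $D\subset U_\alpha\cap U_\beta$ of radius $C^{-1}$ centered at $x$. Choose a cutoff function $0\leq\chi\leq1$ with compact support in $D$, equal to $1$ on the ball of half the radius, with $|\dbar\chi|_\omega\leq C$. The ratio of $e^{-\vp_\alpha}d\lambda_\alpha$ to $e^{-\vp_\beta}d\lambda_\beta$ has pluriharmonic logarithm, so on $D$ it equals $|G|^2$ with $G$ holomorphic. Let $F=Gk$, where $k$ is extremal for $K_\alpha(x)$. Then
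$$\int_D|F|^2e^{-\vp_\beta}d\lambda_\beta\leq1,\qquad |F|^2e^{-\vp_\beta}d\lambda_\beta=e^{b_\alpha}\omega^n\ \textrm{ at }x.$$
Solve $\dbar u=F\,\dbar\chi$ on $U_\beta$ using \eqref{horm} with $\psi=2n\log|z_\beta-z_\beta(x)|$. Since $\gamma\geq a\omega$, the right side of \eqref{horm} is at most $C/a$. Hence $\|u\|_\beta\leq C/\sqrt{a}$, and $u(x)=0$ because $e^{-\psi}$ is not integrable near $x$. So $\chi F-u$ is holomorphic on $U_\beta$, has norm at most $1+C/\sqrt{a}$, and takes the value $F(x)$ at $x$. This gives $e^{b_\alpha(x)}\leq(1+C/\sqrt{a})^2e^{b_\beta(x)}$, and \eqref{close} follows by symmetry.

Let $M$ be the regularized maximum, obtained by mollifying $\max$ in each variable with a fixed kernel supported in $(-\ve,\ve)$. It is smooth, convex and nondecreasing, and its partial derivatives sum to $1$. An entry that lies $2\ve$ or more below another one can be omitted from it. Put
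$$t_\alpha=b_\alpha-\ve|z_\alpha|^2,\qquad b(x)=M\big(t_\alpha(x):x\in V_\alpha\big).$$
If $x\in\partial V_\alpha$ and $|z_\beta(x)|<1$, then $t_\beta-t_\alpha>2\ve$ near $x$ by \eqref{close}. Hence $b$ is smooth on $X$. At each point, convexity gives $\ddbar b\geq\sum c_\alpha\ddbar t_\alpha$, where the $c_\alpha\geq0$ are the partial derivatives of $M$. By \eqref{eta},
$$\gamma':=\gamma-\Ric(\omega)+\ddbar b\geq\eta-C\ve\omega,\qquad\textrm{where }\eta=\sum c_\alpha\eta_\alpha.$$
Suppose that $\tr{\eta_\alpha}{\omega}\leq1/a'$ on each $V_\alpha$, with $a'>C\ve$. The trace of the inverse is a convex function of a positive matrix, so $\tr{\eta}{\omega}\leq1/a'$. Thus $\omega\leq\eta/a'$, and $\gamma'\geq(1-C\ve/a')\eta$. We conclude that $\gamma'$ is K\"ahler and
\begin{equation}\label{glue}
\tr{\gamma'}{\omega}\leq\frac{1}{a'-C\ve}.
\end{equation}
For large $a$, Lemma \ref{key} allows us to take $a'=a-C/\sqrt{a}$. This proves the Claim, and with it Theorem \ref{main}.\qed

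\begin{proof}[Proof of Corollary \ref{cor}]
By compactness we may take $\kappa>0$. For large $a$, Lemma \ref{key} gives $\tau+\frac\kappa2\tau^2\leq1/a_1$ with $a_1=a-C/\sqrt{a}\geq\kappa/4$, and this implies $\tau\leq1/(a_1+\kappa/4)$. So we can use $a'=a_1+\kappa/4$ in \eqref{glue}. We get $\tr{\gamma'}{\omega}\leq1/(a+\kappa/8)$ whenever $a\geq N$, for a large fixed $N$. Starting from $\gamma_0=nN\omega$, after $m$ steps we reach a metric $\gamma_m\geq(N+m\kappa/8)\omega$. For large $m$ the form $\gamma_m-\gamma_0$ is positive, and it represents $2\pi m\,c_1(K_X)$. By the Kodaira embedding theorem, $K_X$ is ample.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.
\bibitem{Be} R.J. Berman, \emph{Relative K\"ahler-Ricci flows and their quantization}, Anal. PDE \textbf{6} (2013), 131--180.
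\bibitem{CH} J. Cao, A. H\"oring, \emph{Rational curves on compact K\"ahler manifolds}, J. Differential Geom. \textbf{114} (2020), 1--39.
\bibitem{CP} S. Chewi, A.-A. Pooladian, \emph{An entropic generalization of Caffarelli's contraction theorem via covariance inequalities}, arXiv:2203.04954.
\bibitem{De1} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.
\bibitem{De2} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.
\bibitem{DP} J.-P. Demailly, M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.
\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.
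\bibitem{LSWZ} Y. Li, H. Sun, Z. Wang, X. Zhou, \emph{Disc functionals and rational curves}, arXiv:2611.30833.
\bibitem{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.
\bibitem{No} R. Nomura, \emph{K\"ahler manifolds with negative holomorphic sectional curvature, K\"ahler-Ricci flow approach}, arXiv:1610.01976.
\bibitem{OAI} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.
\bibitem{Ou} W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.
\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.
\bibitem{Ro} H.L. Royden, \emph{The Ahlfors-Schwarz lemma in several complex variables}, Comment. Math. Helv. \textbf{55} (1980), 547--558.
\bibitem{SYY} H. Seo, S. Yoo, J. Yum, \emph{On the Schwarz Lemma for Bergman metrics of bounded domains}, arXiv:2512.24244.
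\bibitem{Ta} K. Tang, \emph{Hermitian manifolds with nonpositive holomorphic sectional curvature}, arXiv:2607.23246.
\bibitem{TZ} G. Tian, Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 179--192.
\bibitem{TY} V. Tosatti, X. Yang, \emph{An extension of a theorem of Wu-Yau}, J. Differential Geom. \textbf{107} (2017), 573--579.
\bibitem{Ts} H. Tsuji, \emph{Dynamical construction of K\"ahler-Einstein metrics}, Nagoya Math. J. \textbf{199} (2010), 107--122.
\bibitem{WY} D. Wu, S.-T. Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. \textbf{204} (2016), 595--604.
\bibitem{WY2} D. Wu, S.-T. Yau, \emph{A remark on our paper ``Negative holomorphic curvature and positive canonical bundle''}, Comm. Anal. Geom. \textbf{24} (2016), 901--912.
\bibitem{YaS} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.
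\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.
\end{thebibliography}

\end{document}
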